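\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symplectic $n$-level densities beyond restricted support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Snaith wrote the limiting $n$-level densities of $USp(2N)$ in the shape produced by the explicit formula, for Fourier support in $\sum|u_j|<3$, and hoped for a number theoretical result in that range. We give the formula with no restriction on the support. We then prove under GRH that, for every $n$ and for support in $\sum|u_j|<3$, it is the $n$-level density of the zeros of $L$-functions of odd newforms, averaged over the level, once the forced central zero is removed. For $n\geq2$ earlier results did not go beyond $\sum|u_j|<2$. We deduce this from a theorem of Chandee, Lee and Li by a general principle: orthogonal $n$-level densities with support $q$ determine those of the even and odd halves of a family with support $q-1$. The loss of $1$ is optimal for every $q\geq 2$.
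\end{abstract}

\maketitle

\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KS} says that the low zeros in a family of $L$-functions are distributed like the eigenvalues near $1$ of a large random matrix from a classical compact group. It is usually tested on $n$-level densities, and progress is measured by the region $\sum|u_j|<q$ in which the Fourier transform of the test function may be supported.

For quadratic Dirichlet $L$-functions the group is $USp(2N)$. Rubinstein \cite{Rub} treated $q=1$. Gao \cite{Gao} computed the densities for $q=2$ under GRH, and Entin, Roditty-Gershon and Rudnick \cite{ERR} identified his answer with the random matrix prediction. Mason and Snaith \cite{MS} obtained Gao's expression directly from the contour integrals of \cite{MS0}, and found the corresponding expression for $q=3$ \cite[Theorem 6.1]{MS}. They knew of no family of $L$-functions for which it could be verified.

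Since then Wang \cite{Wang} has proved a form of the ratios conjecture over $\mathbb F_p(t)$, and from it the one-level density with any given support when the finite field is large enough. Over $\mathbb Q$ the progress concerns holomorphic newforms. Extending \cite{BCL}, Chandee, Lee and Li \cite{CLL} reached $q=4$ for all $n$ by averaging over the level, with both signs of the functional equation taken together. They also gave an explicit formula for the full orthogonal group in that range. It is the forms of sign $-1$ whose zeros, apart from the forced central one, should follow $USp(2N)$, and less is known when the signs are separated. The results of \cite{ILS,HM,C+} lie within $q=2$. Chandee, Li and Milinovich \cite{CLM} recently reached $q=3$ for $n=1$.

In this paper we remove the restriction on the support from the formula of Mason and Snaith, and we verify the case $q=3$ for odd newforms for every $n$. We do not extend the range $q=2$ for quadratic Dirichlet $L$-functions over $\mathbb Q$, which as far as we know is still the record.

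We now fix notation and quote the two theorems that we use. A \emph{test function} is an even Schwartz function $f:\R\to\mathbb C$, and $\hat f(u)=\int f(x)e^{2\pi ixu}dx$. We say that $f_1,\ldots,f_n$ have \emph{support less than $q$} if $\hat f_i$ is supported in $[-\sigma_i,\sigma_i]$ with $\sum\sigma_i<q$. A \emph{configuration} is a locally finite multiset $\Xi\subset\R$ invariant under $x\mapsto-x$. Its \emph{sign} $\eps$ is $+1$ or $-1$ according as $0$ has even or odd multiplicity. We put
\[
Z(f)=\sum_{x\in\Xi}f(x),
\]
with absolute convergence understood. As in \cite{MS}, an $n$-level density is an average of $Z(f_1)\cdots Z(f_n)$, so the points need not be distinct.

To an orthogonal or unitary symplectic matrix $U$ of size $2N$ we attach the configuration of all $N\theta/\pi$, $\theta\in\R$, for which $e^{i\theta}$ is an eigenvalue. Write $G^-_N=USp(2N)$ and $G_N^+=SO(2N)$, and for $\eta=\pm1$ let
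\[
D^\eta(f_1,\ldots,f_n)=\lim_{N\to\infty}\int_{G_N^\eta}Z(f_1)\cdots Z(f_n)\,dU .
\]
A matrix of determinant $-1$ in $O(2N)$ has eigenvalues $1$ and $-1$, and by Weyl's formula its other eigenvalues are distributed as in $USp(2N-2)$. The limits for this coset and for $O(2N)$ are therefore
\[
D^{\rm odd}(f_1,\ldots,f_n)=\sum_{S\subseteq\{1,\ldots,n\}}D^-\big((f_i)_{i\in S}\big)\prod_{i\notin S}f_i(0),
\qquad D^O=\tfrac12(D^++D^{\rm odd}).
\]

The first theorem is an analogue of the Geronimo--Case and Borodin--Okounkov identity. It is cases (III) and (IV) of \cite[Propositions 3.3 and 4.1]{BE}, the Toeplitz plus Hankel determinants there being the group averages below \cite[Theorem 2.2]{BR}. It was applied to traces of random matrices in \cite{CJ}.

\begin{theorem}[Basor and Ehrhardt]\label{theo:BE}
Let $c(\theta)=\sum_kc_ke^{ik\theta}$ be smooth and even, and define $\beta_k$ by
$\sum_k\beta_ke^{ik\theta}=\exp\big(-\sum_k\sgn(k)c_ke^{ik\theta}\big)$.
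If $e^{\pm i\theta_1},\ldots,e^{\pm i\theta_N}$ denote the eigenvalues of $U$, then
\begin{multline*}
\int_{G_N^\eta}\exp\Big(\sum_{j=1}^Nc(\theta_j)\Big)dU\\
=\exp\Big(Nc_0+\eta\sum_{k\geq1}c_{2k}+\frac12\sum_{k\geq1}kc_k^2\Big)
\det\Big(I+\eta\,(\beta_{2N+1-\eta+j+k})_{j,k\geq0}\Big).
\end{multline*}
\end{theorem}

For the second, fix an even weight $k\geq4$ and a smooth function $\Psi\geq0$, compactly supported in $(0,\infty)$ and not identically zero. Choose a normalised newform $g$ of weight $k$, trivial character and any level $\ell$, with probability proportional to
\[
\Psi(\ell/X)\Big(\int_{\Gamma_0(\ell)\backslash\mathbb H}|g(z)|^2y^{k-2}dx\,dy\Big)^{-1},
\]
and write $\E_X$ for the resulting average. Under GRH the nontrivial zeros $\frac12+i\gamma$ of $L(s,g)$ give a configuration $\{\gamma\log X/2\pi\}$, whose sign is the root number of $g$. Here and below GRH is understood as in \cite{CLL}; in particular it includes the $L$-functions of cusp forms.

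\begin{theorem}[Chandee, Lee and Li]\label{theo:CLL}
Assume GRH. For every $n$ and all test functions $f_1,\ldots,f_n$ with support less than $4$,
\[
\lim_{X\to\infty}\E_X\big[Z(f_1)\cdots Z(f_n)\big]=D^O(f_1,\ldots,f_n).
\]
\end{theorem}

This is \cite[Theorem 1.1]{CLL}, where the constant $\hat f_i(0)+\frac12f_i(0)$ is subtracted from each factor on both sides. The two forms are equivalent on multiplying out.

\section{Results}

We begin with the kernels that appear in the general formula. Given $v_1,\ldots,v_m$, put $s_0=0$ and $s_j=v_1-v_2+\cdots+(-1)^{j-1}v_j$, and let $J$ be the possibly empty interval
\[
J=\Big[\max_{j\ {\rm even}}s_j,\ \min_{j\ {\rm odd}}s_j\Big]\qquad(0\leq j\leq m).
\]
With $\delta_0$ the Dirac delta and $|J|$ the length of $J$, define
\[
C_m(v_1,\ldots,v_m)=\begin{cases}\frac12\,\mathbf 1(s_m/2\in J)&m\ {\rm odd},\\ |J|\,\delta_0(s_m)&m\ {\rm even},\end{cases}
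\]
and, summing over the permutations $\sigma$ of $\{1,\ldots,r\}$,
\[
\Omega_r(v_1,\ldots,v_r)=\sum_{\sigma}\sgn(\sigma)\prod_{{\rm cycles}\ (i_1\cdots i_m)\ {\rm of}\ \sigma}C_m(v_{i_1},\ldots,v_{i_m}).
\]
This is supported on $[0,\infty)^r$. There we have
\begin{gather*}
\Omega_1=\tfrac12,\qquad \Omega_2=\tfrac14-v_1\delta_0(v_1-v_2),\\
\Omega_3=\tfrac18-\tfrac12\sum_{i<j}v_i\delta_0(v_i-v_j)+\mathbf 1\big(2\max_i v_i\leq v_1+v_2+v_3\big).
\end{gather*}
For disjoint nonempty sets $S_1,\ldots,S_r$ with union $S\subseteq\{1,\ldots,n\}$, let
\begin{equation}\label{eq:T}
T(S_1,\ldots,S_r)=(-2)^{|S|}\sum_{I\subseteq S}(-1)^{|I|}\int_{[0,\infty)^S}\Omega_r(v_1,\ldots,v_r)\prod_{i\in S}\hat f_i(u_i)\,du_i,
\end{equation}
where $v_j=\sum_{i\in S_j\setminus I}u_i-\sum_{i\in S_j\cap I}u_i-1$.

\begin{theorem}\label{theo:all}
For $\eta=\pm1$ and arbitrary test functions $f_1,\ldots,f_n$,
\begin{align*}
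D^\eta(f_1,\ldots,f_n)={}&\sum_{M\cup P\cup S=\{1,\ldots,n\}}\ \prod_{m\in M}\Big(\hat f_m(0)+\frac\eta2f_m(0)\Big)\\
&\times\Bigg(\sum_{{\rm pairings\ of}\ P}\ \prod_{{\rm pairs}\ \{a,b\}}2\int_{-\infty}^\infty|u|\hat f_a(u)\hat f_b(u)\,du\Bigg)\\
&\times\sum_{\{S_1,\ldots,S_r\}}\eta^r\,T(S_1,\ldots,S_r).
\end{align*}
The sets $M,P,S$ are disjoint, and the last sum is over the unordered partitions of $S$ into any number $r$ of nonempty blocks. The sums attached to an empty $P$ or $S$ equal $1$. If the support is less than $q$, all terms with $r\geq q$ vanish.
\end{theorem}

For $\eta=-1$, the terms with $r=0$, $r\leq1$ and $r\leq2$ give the formulae of Rubinstein, of Gao, and of Mason and Snaith. (In the last sum of \cite[Theorem 6.1]{MS} the two pairs $(I_1,I_1^c)$, $(I_2,I_2^c)$ must be taken as unordered, since otherwise each term is counted twice.) The terms with $r=3$ enter as soon as $q>3$. They are absent from the formula of \cite{CLL} because odd $r$ cancels in $D^O$.

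Our number theoretical result covers the whole range of \cite[Theorem 6.1]{MS}.

\begin{theorem}\label{theo:three}
Assume GRH. For every $n$ and all test functions $f_1,\ldots,f_n$ with support less than $3$,
\begin{align*}
\lim_{X\to\infty}\E_X\Big[\prod_{i=1}^n\big(Z(f_i)-f_i(0)\big)\ \Big|\ \eps=-1\Big]&=D^-(f_1,\ldots,f_n),\\
\lim_{X\to\infty}\E_X\Big[\prod_{i=1}^nZ(f_i)\ \Big|\ \eps=+1\Big]&=D^+(f_1,\ldots,f_n).
\end{align*}
\end{theorem}

For $n=1$ this is a variant of the theorem of \cite{CLM}, which is for square-free levels without harmonic weights. In that paper the root number is inserted into a trace formula. We instead recover it from the zeros, by an argument that applies to any family.

\begin{theorem}\label{theo:split}
Let $q>1$. Suppose that a sequence of random configurations satisfies
\begin{equation}\label{eq:hyp}
\lim\E\big[Z(f_1)\cdots Z(f_n)\big]=D^O(f_1,\ldots,f_n)
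\end{equation}
for every $n$ and all test functions with support less than $q$.

{\rm(a)} Each sign has limiting probability $\frac12$. For every $n$ and all test functions with support less than $q-1$, the expectation of $Z(f_1)\cdots Z(f_n)$ conditioned on $\eps=+1$ tends to $D^+$, and conditioned on $\eps=-1$ it tends to $D^{\rm odd}$.

{\rm(b)} For every $q\geq2$, part {\rm(a)} becomes false, already for $n=1$, if $q-1$ is replaced by any larger number.
\end{theorem}

The proofs rest on four lemmas. The first is the only one needed for Theorem \ref{theo:all}.

\begin{lemma}\label{lem:kernel}
For continuous, rapidly decreasing functions $\psi_1,\ldots,\psi_r$ on $[0,\infty)$,
\[
\int_{[0,\infty)^r}\det_{r\times r}\big(\psi_i(x_i+x_j)\big)\,dx=\int_{[0,\infty)^r}\Omega_r(v)\prod_{i=1}^r\psi_i(v_i)\,dv .
\]
\end{lemma}

Put $V(f)=2\int|u||\hat f(u)|^2du$. Borrowing a term from Hughes and Rudnick \cite{HR}, we call a random configuration \emph{mock-Gaussian} if the following holds. For each real test function $f$ with $\hat f$ supported in $[-\delta,\delta]$, the moments of $Z(f)$ of order $m<1/\delta$ are those of a normal variable with mean $\hat f(0)+\frac12f(0)$ and variance $V(f)$. For complex $f$ with the same support and even $m<1/\delta$, this gives
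\begin{equation}\label{eq:mock}
\|Z(f)-\hat f(0)\|_m\ll|f(0)|+\sqrt{mV(f)},
\end{equation}
where $\|Y\|_m=(\E|Y|^m)^{1/m}$ and the implied constant is absolute. For $0<\delta\leq1$ and $a\in\R$ let
\[
\cN_\delta(a)=\sum_{x\in\Xi}(1+\delta|x-a|)^{-2}.
\]

\begin{lemma}\label{lem:count}
Let $\Xi$ be mock-Gaussian. For every $A>0$ there is a constant $C_A$, independent of $\delta$ and $a$, such that $\E\exp(A\cN_\delta(a))\leq\exp(C_A/\delta)$. Almost surely $\cN_\delta(a)\ll_{\Xi,\delta}\log(2+|a|)$ for all $a$.
\end{lemma}

By a \emph{statistic of support $s$} we mean a finite sum
\[
\Pi(\Xi)=F_0+\sum_{n\geq1}\ \sum_{x_1,\ldots,x_n\in\Xi}F_n(x_1,\ldots,x_n),
\]
where $F_0$ is a constant and $F_n$ is a Schwartz function, even in each variable, with $\hat F_n$ supported in $\sum|u_j|\leq s$.

The sign of $U\in O(2N)$ is $\det U$. By Newton's identities this is a polynomial of weighted degree $2N$ in the traces $\tr U^j$, which corresponds to support $1$. That polynomial has an unbounded number of factors, whereas \eqref{eq:hyp} concerns each fixed $n$. The next lemma overcomes this difficulty.

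\begin{lemma}\label{lem:sign}
Let $0<\kappa<\frac14$. There are statistics $\Pi_1,\Pi_2,\ldots$ of support $1+2\kappa$, depending only on $\kappa$, such that $\|\eps-\Pi_K\|_2\to0$ as $K\to\infty$ for every mock-Gaussian configuration.
\end{lemma}

The last lemma is used only for Theorem \ref{theo:split}(b).

\begin{lemma}\label{lem:orth}
If $L$ is odd and $k_1,\ldots,k_n$ are nonnegative integers with $k_1+\cdots+k_n<L$, then
\[
\int_{O(2N)}\tr U^L\prod_{i=1}^n\tr U^{k_i}\,dU=0 .
\]
\end{lemma}

\section{Proof of key lemmas}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Expand the determinant. The term belonging to a permutation factors over its cycles. So it suffices to show that $C_m(v)\,dv$ is the image of Lebesgue measure on $[0,\infty)^m$ under $v_j=x_j+x_{j+1}$, where $x_{m+1}=x_1$.

These equations give $x_{j+1}=(-1)^j(x_1-s_j)$, so all the $x_j$ are nonnegative exactly when $x_1\in J$. For odd $m$ the condition $x_{m+1}=x_1$ reads $x_1=s_m/2$, and the map $x\mapsto v$ has determinant $2$. For even $m$ the condition reads $s_m=0$, which determines $v_m$. In that case we use the coordinates $x_1,v_1,\ldots,v_{m-1}$, which have Jacobian $1$, and integration over $x_1$ gives $|J|$.
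\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The argument is like that of Rodgers \cite{Rod} for the zeros of the zeta function. Fix a test function $\phi\geq0$ with $\phi\geq1$ on $[-1,1]$ and $\hat\phi$ supported in $[-1,1]$, and put $c=4\hat\phi(0)$. Let $I$ be an interval of length $1/\delta$ and centre $b$. For $t\geq c/\delta$ put $T=t/c$ and
\[
f(x)=\phi\Big(\frac{x-b}T\Big)+\phi\Big(\frac{x+b}T\Big).
\]
Then $\#(\Xi\cap I)\leq Z(f)$ and $\hat f(0)=t/2$, while $f(0)$ and $V(f)$ are $O(1)$. If $t$ also exceeds a suitable constant, we can choose an even $m\in[T/2,T)$, and \eqref{eq:mock} gives
\[
\mathbb P\big(\#(\Xi\cap I)\geq t\big)\leq(C\sqrt m/t)^m\leq e^{-c't\log t}
\]
with absolute constants $C,c'>0$. Hence $\E\exp(A\,\#(\Xi\cap I))\leq\exp(O_A(1/\delta))$.

Now $\cN_\delta(a)\leq\sum_{j\in\mathbb Z}4(1+|j|)^{-2}\#(\Xi\cap I_j)$, where $I_j=[a+j/\delta,a+(j+1)/\delta]$. The first assertion follows by convexity of the exponential. It implies that $\cN_\delta(j)>2\log(2+|j|)$ has probability $O_\delta((2+|j|)^{-2})$. The second assertion follows from the Borel--Cantelli lemma, since $\cN_\delta(a)\leq4\cN_\delta(j)$ for $|a-j|\leq1$.
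\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Put $\delta=\kappa/K$. We build from $\Xi$ an entire function with a functional equation of sign $\eps$. It is modelled on the product over zeros in the hybrid formula of Gonek, Hughes and Keating \cite{GHK}. We then truncate an exponential series, as is done for $L$-functions in \cite{RS}. Throughout we write $z=a+iy$, and we assume the almost sure bound of Lemma \ref{lem:count}. The letter $C$ denotes absolute constants, and $B$ denotes constants depending on $\Xi$ and $\delta$.

\emph{The functional equation.} Fix a smooth, real, even function $\omega$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $\Im w>0$ let
\[
\rho(w)=-\int_0^\infty\frac{1-\omega(u)}u\,e^{2\pi iuw}du .
\]
Two integrations by parts give $\rho(w)\ll|w|^{-2}e^{-\pi\Im w}$. Also
\begin{equation}\label{eq:rho}
\rho'(w)=\frac1w+2\pi i\int_0^\infty\omega(u)e^{2\pi iuw}du=-\frac1w\int_0^\infty\omega'(u)e^{2\pi iuw}du .
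\end{equation}
By the first expression, $G=e^\rho$ extends to an entire function whose only zero is a simple one at $0$. By the second, integrated vertically from $\Im w=1$, we have $G(w)=1+O((1+|w|)^{-2})$ in each horizontal strip. So
\[
\Lambda(z)=\prod_{x\in\Xi}G(\delta(z-x))
\]
is entire, its zeros are the points of $\Xi$, and
\begin{equation}\label{eq:strip}
|\Lambda(\pm z)|\leq\exp(C\cN_\delta(a))\qquad(|y|\leq1).
\end{equation}

Define test functions $h_z$, for $y>0$, and $\tau_z$, for all $z$, by
\[
\hat h_z(u)=-\frac{1-\omega(u/\delta)}{2|u|}\,e^{2\pi i|u|z},\qquad
\hat\tau_z(u)=\omega(u/\delta)\,\frac{\sin2\pi uz}{\pi u}.
\]
Equivalently,
\[
h_z(x)=\tfrac12\rho(\delta(z-x))+\tfrac12\rho(\delta(z+x)),\qquad
\tau_z(x)=\delta\int_{-z}^z\hat\omega(\delta(w-x))\,dw .
\]
Since $\Xi$ is symmetric, for $y\geq1$ we have $\Lambda(z)=\exp Z(h_z)$, and
\begin{equation}\label{eq:high}
|Z(h_z)|\leq Be^{-\pi\delta y}\log(2+|a|),\qquad |Z(\tau_z)|\leq Be^{2\pi\delta y}(2+|z|)^2 .
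\end{equation}

By symmetry again, $\Lambda(-z)=\prod_xG(-\delta(z-x))$. From \eqref{eq:rho} we get $\rho'(w)+\rho'(-w)=2\pi i\hat\omega(w)$. Hence the logarithmic derivative of $\Lambda(z)/\Lambda(-z)$ is the even function $2\pi i\delta\sum_x\hat\omega(\delta(z-x))$. The value of this quotient at $z=0$ is $\eps$, so the quotient equals $\eps\exp(\pi iZ(\tau_z))$. As $\hat\tau_z(0)=2z$, we may write this as
\begin{equation}\label{eq:FE}
\eps\Lambda(-z)=e^{-2\pi iz}\Lambda(z)e^{\Theta(z)},\qquad \Theta(z)=-\pi i\big(Z(\tau_z)-\hat\tau_z(0)\big).
\end{equation}

\emph{A formula for the sign.} Let $W(z)=\int\omega(4u/\delta)e^{2\pi iuz}du$. For every $A$,
\[
W(z)\ll_A\delta(1+\delta|a|)^{-A}e^{\pi\delta|y|/2},
\]
and along any horizontal line
\begin{equation}\label{eq:W}
\int W(z)e^{2\pi i\xi z}dz=\omega(4\xi/\delta)\qquad(\xi\in\R).
\end{equation}
By \eqref{eq:high}, $|\Lambda(-z)-1|\leq Be^{-\pi\delta|y|}(2+|a|)^B$ for $y\leq-1$. Together with \eqref{eq:strip}, this lets us move the line in $\int_{\Im z=1}W(z)(\Lambda(-z)-1)\,dz$ down to $-i\infty$, and the integral is zero. Therefore \eqref{eq:FE} gives
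\[
\eps=\int_{\Im z=1}W(z)e^{-2\pi iz}\Lambda(z)e^{\Theta(z)}dz .
\]
We define
\begin{equation}\label{eq:Pi}
\Pi_K=\int_{\Im z=1}W(z)e^{-2\pi iz}\Lambda(z)\sum_{j<K}\frac{\Theta(z)^j}{j!}\,dz .
\end{equation}

\emph{The error.} The remainder in the exponential series is at most $\max(1,|e^\Theta|)|\Theta|^K/K!$. By \eqref{eq:FE} and \eqref{eq:strip}, on $\Im z=1$ we have
\[
|e^{-2\pi iz}\Lambda(z)|\max(1,|e^{\Theta(z)}|)\ll\exp(C\cN_\delta(a)).
\]
The inequalities of Minkowski and H\"older, with Lemma \ref{lem:count}, now give
\[
\|\eps-\Pi_K\|_2\ll e^{C/\delta}\int_{-\infty}^\infty|W(a+i)|\,\frac{\|\Theta(a+i)\|_{4K}^K}{K!}\,da .
\]
For $z=a+i$ we have $\tau_z(0)=\int_{-\delta z}^{\delta z}\hat\omega(w)\,dw\ll1$ and
\[
V(\tau_z)\ll\int_0^\delta\min(1,u^2|z|^2)\frac{du}u\ll\log(2+\delta|a|).
\]
Since $4K\delta<1$, we may use \eqref{eq:mock} with $m=4K$. For any $A\geq1$ this yields
\[
\frac{\|\Theta(a+i)\|_{4K}^K}{K!}\leq\Big(\frac{C\log(2+\delta|a|)}K\Big)^{K/2}\leq\Big(\frac CA\Big)^{K/2}(2+\delta|a|)^A,
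\]
where the last step uses $(2At/K)^{K/2}\leq e^{At}$ for $t\geq0$. Thus
\[
\|\eps-\Pi_K\|_2\ll_Ae^{CK/\kappa}(C/A)^{K/2},
\]
which tends to zero if $A$ is fixed and large in terms of $\kappa$.

\emph{The support.} Fix an integer $R>4/\delta$. By \eqref{eq:high}, for $y\geq1$ the function $\Lambda(z)$ differs from $\sum_{r<R}Z(h_z)^r/r!$ by at most $Be^{-4\pi y}(2+|a|)^B$. The product of the other factors in \eqref{eq:Pi} decreases rapidly in $a$, and grows in $y$ at most like a polynomial times $e^{2\pi(1+\kappa+\delta/4)y}$. Moving the line upwards, we see that the difference contributes nothing.

Since $\Theta(z)=2\pi iz-\pi iZ(\tau_z)$, it follows that $\Pi_K$ is a finite linear combination, with coefficients independent of $\Xi$, of the integrals
\[
\int_{\Im z=1}W(z)z^me^{-2\pi iz}Z(h_z)^rZ(\tau_z)^j\,dz\qquad(j<K).
\]
The Schwartz seminorms of $h_z$ and $\tau_z$ grow polynomially along the line. So such an integral is the sum over $\Xi^{r+j}$ of a Schwartz function $F$, even in each variable, with
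\[
\hat F(u)=\int_{\Im z=1}W(z)z^me^{-2\pi iz}\prod_{i\leq r}\hat h_z(u_i)\prod_{i>r}\hat\tau_z(u_i)\,dz .
\]
This vanishes unless $|u_i|\leq\delta$ for all $i>r$. When no $u_i$ is zero, it is a linear combination of $m$th derivatives of \eqref{eq:W} at the points
\[
\xi=\sum_{i\leq r}|u_i|+\sum_{i>r}\pm u_i-1,
\]
and these derivatives vanish for $|\xi|>\delta/4$. On the support of $\hat F$ we therefore have $\sum_i|u_i|\leq1+2j\delta+\delta/4\leq1+2\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orth}]
The product $\prod\tr U^{k_i}$ is a linear combination of Schur functions $s_\lambda(U)$, where $|\lambda|<L$ and $\lambda$ has $l\leq2N$ parts. We use two standard facts \cite[I.3 and VII.3]{Mac}. First,
\[
s_\lambda(U)\tr U^L=\sum_\mu(-1)^{i-1}s_\mu(U),
\]
where $\mu/\lambda$ is a border strip with $L$ boxes and $i$ is its number of rows. Second, the mean of $s_\mu$ over $O(2N)$ is $1$ if $\mu$ has at most $2N$ parts, all even, and is $0$ otherwise.

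Suppose that $\mu$ contributes. A border strip contains no $2\times2$ square, so $\mu$ has at most $l+1$ parts. If the strip missed the first row, it would have at most $\lambda_1+l-1\leq|\lambda|<L$ boxes. So it occupies rows $1,\ldots,i$, and
\[
\mu=(L+\lambda_i-i+1,\ \lambda_1+1,\ldots,\lambda_{i-1}+1,\ \lambda_{i+1},\ldots).
\]
All these parts are even and $L$ is odd. Hence $\lambda$ consists of an odd number $j$ of odd parts followed by even parts, and $i$ is $j$ or $j+1$.

Conversely, for such a $\lambda$ both values of $i$ contribute. Indeed $j+1\leq2N$ because $j$ is odd, and $L\geq|\lambda|+2$ gives $\mu_1\geq L-j\geq\lambda_1+1$. The two contributions have opposite signs and cancel.
\end{proof}

\section{Unrestricted support}

\begin{proof}[Proof of Theorem \ref{theo:all}]
Put $f=t_1f_1+\cdots+t_nf_n$. By Poisson summation,
\begin{equation}\label{eq:poisson}
Z(f)=\frac1{2N}\sum_{k\in\mathbb Z}\hat f\Big(\frac k{2N}\Big)\tr U^k .
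\end{equation}
This is $\sum_{j\leq N}c(\theta_j)$ with $c_k=N^{-1}\hat f(k/2N)$. So the average of $Z(f_1)\cdots Z(f_n)$ is the coefficient of $t_1\cdots t_n$ in Theorem \ref{theo:BE}. The argument of the exponential there is a quadratic polynomial in $t$, which tends to
\[
\hat f(0)+\frac\eta2f(0)+\int_{-\infty}^\infty|u|\hat f(u)^2du .
\]
This produces the factors attached to $M$ and $P$.

It remains to find the coefficient of $t_S=\prod_{i\in S}t_i$ in the determinant. Let $b_i(u)=-2\sgn(u)\hat f_i(u)$, and for nonempty $S$ let $b_S$ be the convolution of the $b_i$ with $i\in S$. The coefficient $\beta_k^S$ of $t_S$ in $\beta_k$ is the convolution of the sequences $(2N)^{-1}b_i(k/2N)$, $i\in S$. The $b_i$ are smooth apart from a jump at $0$, and they and their derivatives decrease rapidly. Comparing Riemann sums with integrals, we find for every $A$ that
\begin{equation}\label{eq:riemann}
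2N\beta_k^S=b_S\Big(\frac k{2N}\Big)+O\Big(N^{-1}(1+|k|/N)^{-A}\Big).
\end{equation}

The determinant is given by the Fredholm series
\[
\sum_{r\geq0}\frac{\eta^r}{r!}\sum_{k_1,\ldots,k_r\geq0}\det_{r\times r}\big(\beta_{2N+1-\eta+k_i+k_j}\big),
\]
which converges locally uniformly in $t$ by Hadamard's inequality. Every entry vanishes at $t=0$. The coefficient of $t_S$ is therefore found by dividing $S$ into nonempty sets $S_1,\ldots,S_r$ and replacing $\beta$ by $\beta^{S_i}$ in row $i$. The $r!$ orderings of a partition contribute equally, as we see by permuting the $k_i$. By \eqref{eq:riemann} the coefficient tends to
\[
\sum_{\{S_1,\ldots,S_r\}}\eta^r\int_{[0,\infty)^r}\det_{r\times r}\big(b_{S_i}(1+x_i+x_j)\big)\,dx .
\]

By Lemma \ref{lem:kernel} the integral is $\int\Omega_r(v)\prod_jb_{S_j}(1+v_j)\,dv$. Write out the convolutions as an integral over $u\in\R^S$, let $I$ be the set of $i$ with $u_i<0$, and change the signs of those variables. The result is \eqref{eq:T}.

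Finally, $\Omega_r$ is supported where all $v_j\geq0$, which forces $\sum_{i\in S}u_i\geq r$. So $T(S_1,\ldots,S_r)=0$ when the support is less than $q$ and $r\geq q$.
\end{proof}

The same Riemann sums give the same limit if the angles are scaled by $(N+1)/\pi$ instead of $N/\pi$. This was used in the introduction to identify $D^{\rm odd}$.

\section{Support $\sum|u_j|<q-1$}

\begin{proof}[Proof of Theorem \ref{theo:split}{\rm(a)}]
We first pass to a limiting configuration. Let $h\geq0$ be continuous and rapidly decreasing, and let $m$ be even. With $\phi$ as in the proof of Lemma \ref{lem:count}, the test function
\[
\sum_{j\in\mathbb Z}\Big(\sup_{|t|\geq|j|-1}h(t)\Big)\phi\Big(\frac{x-j}{2m}\Big)
\]
majorises $h$ and has Fourier support in $[-\frac1{2m},\frac1{2m}]$. So \eqref{eq:hyp} gives
\begin{equation}\label{eq:tight}
\limsup\E\big[Z(h)^m\big]<\infty .
\end{equation}
In particular the number of points in each bounded interval is tight. Any subsequence therefore has a further subsequence converging in distribution, for the vague topology, to a random configuration $\Xi$.

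The sign is continuous in this topology, because it is the parity of the number of points in $[-T,T]$ for any $T$. For a test function $f$, the points with $|x|>T$ contribute at most $T^{-1}Z(|xf|)$ to $Z(f)$. By \eqref{eq:tight}, and Fatou's lemma for $\Xi$, these tails are uniformly small in every $L^m$, and the products below are uniformly integrable. Hence for all test functions
\[
\E\big[Z(f_1)\cdots Z(f_n)\big]\qquad{\rm and}\qquad\E\big[\eps Z(f_1)\cdots Z(f_n)\big]
\]
converge along the subsequence to their values for $\Xi$. Thus the $n$-level densities of $\Xi$ are exactly $D^O$ for support less than $q$. Theorem \ref{theo:all} with $q=1$ shows that $\Xi$ is mock-Gaussian.

Next we show that these densities determine $\E\,\Pi(\Xi)$ for every statistic $\Pi$ of support $s<q$. Let $F$ be one of the functions defining $\Pi$, in $n$ variables. Take a smooth partition of unity $\sum_\nu\chi_\nu=1$ on $\R$, in which each $\chi_\nu$ is even and confines $|u|$ to an interval of length less than $(q-s)/n$. Each of the finitely many products $\prod_j\chi_{\nu_j}(u_j)$ whose support meets that of $\hat F$ is supported in $\sum|u_j|<q$. Multiply these products by the cosine series of $\hat F$ on $[-q,q]^n$ and add. This writes $F$ as a series, convergent in the Schwartz space, of products of test functions with support less than $q$. We may take expectations term by term, since $\E[\cN_1(0)^n]<\infty$ by Lemma \ref{lem:count}.

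Now let $f_1,\ldots,f_n$ have support less than $q-1$, where $n=0$ is allowed. For small $\kappa$, each $\Pi_KZ(f_1)\cdots Z(f_n)$ is a statistic of support smaller than $q$. By Lemma \ref{lem:sign} and the Cauchy--Schwarz inequality, $\Xi$ satisfies
\[
\E\big[\eps Z(f_1)\cdots Z(f_n)\big]=\lim_{K\to\infty}\E\big[\Pi_KZ(f_1)\cdots Z(f_n)\big].
\]
By the previous paragraph, the right hand side depends neither on the subsequence nor on the original sequence. So $\E[\eps Z(f_1)\cdots Z(f_n)]$ has one and the same limit for every sequence satisfying \eqref{eq:hyp}.

Haar measure on $O(2N)$ gives such a sequence, and for it the limit is $\frac12(D^+-D^{\rm odd})$. Combining this with \eqref{eq:hyp}, we find that
\[
\E\Big[\frac{1+\eps}2\prod_{i=1}^nZ(f_i)\Big]\to\frac12D^+,\qquad
\E\Big[\frac{1-\eps}2\prod_{i=1}^nZ(f_i)\Big]\to\frac12D^{\rm odd}.
\]
The case $n=0$ gives the probabilities of the two signs, and (a) follows.
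\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:split}{\rm(b)}]
We confine the eigenvalues to a lattice, as Tao \cite{Tao} and Lagarias and Rodgers \cite{LR} did in the unitary case. Let $L$ be the least odd integer with $L\geq2Nq$, so that $L\geq4N$.

On the component $\det U=\eps$ of $O(2N)$ there are $N$ free eigenangles if $\eps=1$, and $N-1$ if $\eps=-1$. Their density is proportional to $\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2$, multiplied by $\prod_j\sin^2\theta_j$ when $\eps=-1$. In both cases it is a trigonometric polynomial of degree $2N-2$ in each angle. Keep this density, but replace each $d\theta_j/2\pi$ by the uniform measure on the multiples of $2\pi/L$. Write $\E^*_\eps$ for the resulting integral and $\E_\eps$ for the Haar average on the component.

Let $p=\prod\tr U^{k_i}$ with $k_i\geq0$ and $\sum k_i<L$. Then $\E_\eps^*[p]$ is the sum of those Fourier coefficients of $p$ times the density whose frequency is $L\nu$ for an integer vector $\nu$. If $\sum|\nu_j|\geq2$, such a frequency would need a monomial of $p$ whose exponents have absolute values summing to at least $2L-2(2N-2)>L$, and there is none. Since $L$ is odd, $\sum_j2\cos L\theta_j=\tr U^L$ on both components. Therefore
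\begin{equation}\label{eq:alias}
\E_\eps^*[p]=\E_\eps[p]+\E_\eps[p\tr U^L].
\end{equation}
For $p=1$ the last term is zero, so both measures are probability measures.

Choose each sign with probability $\frac12$. By Lemma \ref{lem:orth}, the last term of \eqref{eq:alias} cancels between the two signs. By \eqref{eq:poisson}, the $n$-level densities with support less than $q$ are then exactly those of $O(2N)$. So \eqref{eq:hyp} holds.

On the other hand, for $0\leq k<L$ the bound on the degree of the density gives
\[
\E_\eps[\tr U^k\tr U^L]=\E_\eps\Big[\sum_j2\cos(L-k)\theta_j\Big].
\]
The one-point density of the free angles on $[0,\pi]$ is
\[
\frac1{2\pi}\Big(2N-1+\eps\,\frac{\sin(2N-1)\theta}{\sin\theta}\Big).
\]
So the last expectation is $\eps$ for $L-k=2,4,\ldots,2N-2$, and zero otherwise. By \eqref{eq:poisson} and \eqref{eq:alias}, if $\hat f$ is supported in $(-q,q)$ then
\[
\lim_{N\to\infty}\big(\E_\eps^*[Z(f)]-\E_\eps[Z(f)]\big)=\eps\int_{q-1}^q\hat f(u)\,du .
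\]
This can be nonzero as soon as the support passes $q-1$.
\end{proof}

\section{Support $\sum|u_j|<3$}

\begin{proof}[Proof of Theorem \ref{theo:three}]
By Theorem \ref{theo:CLL}, the configurations of zeros satisfy \eqref{eq:hyp} with $q=4$ along any sequence $X\to\infty$. Theorem \ref{theo:split}(a) shows that, for support less than $3$, the even forms have densities $D^+$ and the odd forms have densities $D^{\rm odd}$. The same holds for every subset of the test functions. Multiplying out $\prod_i(Z(f_i)-f_i(0))$ and using the definition of $D^{\rm odd}$ gives $D^-$.
\end{proof}

In this range Theorem \ref{theo:all} contains the terms with $r\leq2$, so every term of \cite[Theorem 6.1]{MS} occurs for these zeros. By Theorem \ref{theo:split}(b), no larger range follows from Theorem \ref{theo:CLL} alone. Detecting the terms with $r=3$ in this family will need further arithmetic input.

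\end{document}
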